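# The Trace Formula for Schrödinger Operators from an Approximate Eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the trace formula of Gesztesy, Holden, Simon, and Zhao, which recovers a one-dimensional potential from the function $\xi$. The relevant trace is that of a rank one operator, and we read it off from an explicit approximate eigenvector. No path integrals, Green's functions, or $m$-functions are used, and the potential may grow arbitrarily fast.

---

This note concerns the operator
$$
H=-\frac{d^2}{dx^2}+V(x)\quad\text{on } L^2(\mathbb R)\tag{1S}
$$
and its discrete counterpart
$$
(hu)(n)=u(n+1)+u(n-1)+v(n)u(n)\quad\text{on } \ell^2(\mathbb Z).\tag{1J}
$$
Both potentials are real, $V$ is locally integrable and bounded below, and $v$ is bounded. The domain of $H$ consists of the $u\in L^2$ with $u,u'$ locally absolutely continuous and $-u''+Vu\in L^2$.

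Suppose $V$ is smooth and periodic, with band edges $E_n$ and with Dirichlet eigenvalues $\mu_n(x)$ on the period starting at $x$. It is classical [1, 9] that
$$
V(x)=E_0+\sum_{n=1}^\infty\bigl(E_{2n-1}+E_{2n}-2\mu_n(x)\bigr).\tag{2}
$$
Gesztesy, Holden, Simon, and Zhao [4] found the form that (2) takes without periodicity. Our goal is to derive their formula from two trial functions and Fourier inversion.

To state it, let $H_{\mathrm D}^x$ be the direct sum of the operators given by (1S) on $(-\infty,x)$ and $(x,\infty)$, each with the condition $u(x)=0$. Its quadratic form is a restriction of that of $H$, so any lower bound for $H$ is one for $H_{\mathrm D}^x$. Let $h_{\mathrm D}^n$ be $h$ with row and column $n$ deleted. Functions of $h_{\mathrm D}^n$ are extended by zero to $\ell^2(\mathbb Z)$.

If $(H+s)^{-1}g$ vanishes at $x$, then it lies in the domain of $H_{\mathrm D}^x$ and equals $(H_{\mathrm D}^x+s)^{-1}g$. The two resolvents thus agree on the kernel of a linear functional, so their difference has rank at most one. The same holds for $h$ and $h_{\mathrm D}^n$. As in [4], $\xi$ is *defined* to be the Krein spectral shift [8] of the pair:
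$$
\operatorname{Tr}\bigl(f(H)-f(H_{\mathrm D}^x)\bigr)=-\int_{\mathbb R}f'(\lambda)\,\xi(x,\lambda)\,d\lambda,\tag{3}
$$
$$
0\le\xi\le1,\qquad \xi(x,\lambda)=0\quad\text{for }\lambda<\inf\operatorname{spec}(H),\tag{4}
$$
and likewise for $\xi(n,\lambda)$. We use (3) only for $f(\lambda)=(\lambda+s)^{-1}$ and, in the Jacobi case, for $f\in C_0^\infty(\mathbb R)$.

**Theorem 1S** [4]. *If $V$ is continuous at the point $x$, then for every $E_0\le\inf\operatorname{spec}(H)$,*
$$
V(x)=E_0+\lim_{\alpha\downarrow0}\int_{E_0}^\infty e^{-\alpha\lambda}\bigl(1-2\xi(x,\lambda)\bigr)\,d\lambda.\tag{5S}
$$

**Theorem 1J** [4]. *If $\operatorname{spec}(h)\subset[E_-,E_+]$, then*
$$
v(n)=\frac12(E_-+E_+)+\int_{E_-}^{E_+}\Bigl(\frac12-\xi(n,\lambda)\Bigr)\,d\lambda.\tag{5J}
$$

*Remarks.* 1. The standing hypothesis in [4], that $V$ is continuous and bounded below, is a special case of ours. The difficulty lies in Theorem 1S. Theorem 1J is included for completeness.

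2. The argument sketched in [4] rests on the expansion
$$
\operatorname{Tr}\bigl(e^{-\alpha H}-e^{-\alpha H_{\mathrm D}^x}\bigr)=\tfrac12\bigl(1-\alpha V(x)+o(\alpha)\bigr).
$$
Gesztesy and Simon [6] proved this under a growth restriction on $V$. The restriction was removed, and Lebesgue points were admitted, in [5]; see also [3]. These proofs all use path integrals. Simon reviews them in [11, §3].

3. The resolvent mean $M$ in (6) below is a known substitute for the Abel mean; see [5] and [2, §4]. Its limit is usually found by expressing the diagonal Green's function through the Weyl $m$-functions, establishing their high-energy asymptotics, and differentiating an exponential Herglotz representation. See also Rybkin [10] for an $m$-function approach to trace formulae. Lemma 1a replaces all of these steps. It never solves a differential equation containing $V$, and it needs no separate localization argument, since its trial functions have compact support.

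4. Passing from resolvents to heat traces by an inversion integral is a standard device (see, e.g., [7]), and Lemma 1b is an elementary version of it. Approximate eigenvectors are equally standard. What we believe to be new is their use to compute this trace.

We begin with a normalization. Translate so that $x=0$. Adding a constant $c$ to both $V$ and $E_0$ translates $\xi$ and multiplies the integral in (5S) by $e^{-\alpha c}$, which tends to $1$. So we may take $E_0=0$, and then $H\ge0$ and $H_{\mathrm D}^0\ge0$. Put $a=V(0)$ and $\eta(\lambda)=1-2\xi(0,\lambda)$. For $\alpha>0$ and $\operatorname{Re}s>0$ define
$$
A(\alpha)=\int_0^\infty e^{-\alpha\lambda}\eta(\lambda)\,d\lambda,\qquad
M(s)=\int_0^\infty\frac{s^2}{(\lambda+s)^2}\,\eta(\lambda)\,d\lambda.\tag{6}
$$
We must show that $A(\alpha)\to a$.

**Lemma 1a.** *$M(s)\to a$ as $\operatorname{Re}s\to+\infty$, uniformly in $\operatorname{Im}s$.*

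*Proof.* Throughout, $O$ and $o$ refer to this uniform limit, and $\|\cdot\|$ is the $L^2$ or operator norm. Let $k$ be the principal square root of $s+a$. For large $\operatorname{Re}s$ we have $\operatorname{Re}k\ge|k|/2$. Set
$$
R_1=(H+s)^{-1},\qquad R_0=(H_{\mathrm D}^0+s)^{-1},\qquad T=2k^2(R_1-R_0).
$$
Since $H$ and $H_{\mathrm D}^0$ are nonnegative, $\|R_j\|\le1/|s|$, and so $\|T\|=O(1)$. We will exhibit a vector that $T$ almost fixes.

For $j=0,1$, the function $p_j(y)=(j+k|y|)e^{-k|y|}$ satisfies
$$
-p_j''+k^2p_j=2k^2e^{-k|y|}\qquad(y\ne0).
$$
Fix $\chi\in C_0^\infty(\mathbb R)$ with $0\le\chi\le1$, equal to $1$ on some interval $[-\delta,\delta]$, and with $V$ bounded on its support. Put
$$
u_j=\chi p_j,\qquad \varphi=u_1-u_0=\chi e^{-k|y|}.
$$
Then $u_0$ is in the domain of $H_{\mathrm D}^0$ because $p_0(0)=0$. Also, $u_1$ is in the domain of $H$ because $p_1'=-k^2ye^{-k|y|}$ has no jump at $0$. For $y\neq0$,
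$$
-u_j''+(V+s)u_j=2k^2\varphi+r_j,\qquad r_j=(V-a)u_j-2\chi'p_j'-\chi''p_j.\tag{7}
$$

The last two terms of $r_j$ are supported in a fixed compact subset of $\{|y|\ge\delta\}$, where they are $O(|k|^2e^{-\delta|k|/2})$. For the first term, the substitution $y=t/|k|$ gives
$$
|k|\,\|(V-a)u_j\|^2\le\int_{\mathbb R}\chi(t/|k|)^2\,\bigl|V(t/|k|)-a\bigr|^2\,(1+|t|)^2e^{-|t|}\,dt\longrightarrow0,
$$
by continuity of $V$ at $0$ and dominated convergence. On the other hand, once $|k|\ge1/\delta$,
$$
|k|\,\|\varphi\|^2\ge\int_{-1}^1e^{-2|t|}\,dt>\tfrac12.\tag{8}
$$
Hence $\|r_j\|=o(\|\varphi\|)$.

Applying $R_j$ to (7) gives $u_j-2k^2R_j\varphi=R_jr_j$. Subtracting the case $j=0$ from the case $j=1$, we find that $\rho:=\varphi-T\varphi$ equals $R_1r_1-R_0r_0$. Therefore
$$
\|\rho\|=o\bigl(\|\varphi\|/|s|\bigr).\tag{9}
$$

Let $\theta=\operatorname{Tr}T$. Since $T$ has rank at most one, $T^2=\theta T$. Thus $T\rho=(1-\theta)T\varphi=(1-\theta)(\varphi-\rho)$, and
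$$
|1-\theta|\le\frac{\|T\|\,\|\rho\|}{\|\varphi\|-\|\rho\|}=o(1/|s|).
$$
Finally, (3) says that $\int_0^\infty(\lambda+s)^{-2}\xi(0,\lambda)\,d\lambda=\theta/(2k^2)$. So
$$
M(s)=s-\frac{s^2\theta}{s+a}=\frac{as}{s+a}+\frac{s^2(1-\theta)}{s+a}\longrightarrow a.\qquad\square
$$

**Lemma 1b.** *For every $\alpha>0$,*
$$
|A(\alpha)-a|\le\frac e2\,\sup_{\operatorname{Re}s=1/\alpha}|M(s)-a|.
$$

*Proof.* Call the supremum $S$; we may assume it is finite. By (4), $|\eta|\le1$, so $A$ is continuous on $(0,\infty)$ and $|tA(t)|\le1$. Since $(\lambda+s)^{-2}=\int_0^\infty te^{-(\lambda+s)t}\,dt$, Fubini's theorem gives
$$
\int_0^\infty e^{-st}\,t\,\bigl(A(t)-a\bigr)\,dt=\frac{M(s)-a}{s^2}\qquad(\operatorname{Re}s>0).
$$
Take $s=\alpha^{-1}+i\omega$. The left side is the Fourier transform of the integrable function $e^{-t/\alpha}\,t\,(A(t)-a)\mathbf 1_{t>0}$, and the right side is integrable in $\omega$. Fourier inversion at the point of continuity $t=\alpha$ yields
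$$
e^{-1}\alpha\,|A(\alpha)-a|\le\frac S{2\pi}\int_{\mathbb R}\frac{d\omega}{\alpha^{-2}+\omega^2}=\frac{\alpha S}2.\qquad\square
$$

*Proof of Theorem 1S.* By Lemma 1a, the bound in Lemma 1b tends to $0$ as $\alpha\downarrow0$. $\square$

*Proof of Theorem 1J.* Being a compression of $h$, the operator $h_{\mathrm D}^n$ also has its spectrum in $[E_-,E_+]$. For $f\in C_0^\infty((E_+,\infty))$ the left side of (3) therefore vanishes, so $\xi(n,\cdot)$ is a.e. constant on $(E_+,\infty)$.

Now choose $f\in C_0^\infty(\mathbb R)$ with $f(\lambda)=\lambda-E_+$ on $[E_-,E_+]$. Then $\int_{E_+}^\infty f'\xi\,d\lambda$ is a multiple of $f(E_+)=0$. The matrix $f(h)-f(h_{\mathrm D}^n)$ consists of row and column $n$ of $h-E_+$, so its trace is $v(n)-E_+$. Thus (3) reads
$$
v(n)-E_+=-\int_{E_-}^{E_+}\xi(n,\lambda)\,d\lambda,
$$
which is (5J). $\square$

*Examples.* 1. For $V=0$ we can drop the cutoff, and then $r_j=0$. So $e^{-k|y|}$ is an exact eigenvector of $R_1-R_0$, with eigenvalue $1/(2s)$, and $M$ and $A$ vanish identically. This is the origin of the trial functions.

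2. Suppose $V(y)-V(x)=O(|y-x|^\gamma)$ as $y\to x$, with $0<\gamma\le2$. The same substitution gives $\|r_j\|=O(|k|^{-\gamma}\|\varphi\|)$, and hence $M(s)-a=O(|s|^{-\gamma/2})$. By Lemma 1b, the limit in (5S) is approached with error $O(\alpha^{\gamma/2})$.

With one more estimate, the method also gives the known extension to Lebesgue points.

**Theorem 2** (cf. [5]). *Formula (5S) holds at every $x$ for which $\int_{-t}^t|V(x+y)-V(x)|\,dy=o(t)$ as $t\downarrow0$.*

*Proof.* Keep the notation above, but no longer require $V$ to be bounded on the support of $\chi$. Continuity of $V$ was used only to obtain (9), so it suffices to prove (9) again. We do so by measuring $r_j$ in $L^1$.

Put $\Phi(t)=\int_{-t}^t\chi|V-a|\,dy$. Then $\Phi(t)/t$ is bounded and tends to $0$ as $t\downarrow 0$. Since $|u_j|\le2\chi e^{-|ky|/4}$, Fubini's theorem and dominated convergence give
$$
|k|\,\|(V-a)u_j\|_1\le2|k|\int_0^\infty e^{-t}\,\Phi(4t/|k|)\,dt\longrightarrow0.
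$$
The other terms of $r_j$ are exponentially small as before, so $\|r_j\|_1=o(|s|^{-1/2})$.

Let $\|g\|=1$ and $\psi=R_j^*g$, so that $\|\psi\|\le1/|s|$. When $\operatorname{Re}s$ is so large that $V+\operatorname{Re}s\ge0$,
$$
\|\psi'\|^2\le\|\psi'\|^2+\int(V+\operatorname{Re}s)|\psi|^2\,dy=\operatorname{Re}\int\bar\psi g\,dy\le1/|s|.
$$
Hence $\|\psi\|_\infty\le(\|\psi\|\,\|\psi'\|)^{1/2}\le|s|^{-3/4}$.

Multiply (7) by $\bar\psi$ and integrate by parts twice on each half-line. The boundary terms at $0$ cancel when $j=1$, and they vanish when $j=0$ because $u_0(0)=\psi(0)=0$. The result is
$$
\int\bar g\,\bigl(u_j-2k^2R_j\varphi\bigr)\,dy=\int\bar\psi\,r_j\,dy.
$$
Taking the supremum over $g$, we get
$$
\|u_j-2k^2R_j\varphi\|\le|s|^{-3/4}\|r_j\|_1=o(|s|^{-5/4}).
$$
Since $\rho$ is the difference of these two vectors, $\|\rho\|=o(|s|^{-5/4})$. In view of (8), this is (9). $\square$
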